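\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}
\begin{document}

\title{The Darling-Kac law alone forces regular motions under aging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akimoto and Barkai derived an aging limit theorem for intermittent maps from renewal theory. They proposed that it holds for every conservative ergodic transformation with an infinite invariant measure. We ask how much of it follows from the non-aged Mittag-Leffler law of order $\alpha$ alone, with no renewal, mixing or dual ergodic assumption. We prove that regular motions appear in every such system. At aging ratio $r\le1$ their probability is at least a constant times $r^{\min(2\alpha,1)}$. This exponent is optimal, although renewal theory predicts $r^\alpha$. The probability tends to one as $r\to\infty$. Its complement has the renewal order $r^{\alpha-1}$ on average over $r$, and at each $r\ge1$ if the aging limit exists. At infinite age the whole distribution is the renewal one. At finite age it need not be: a local reordering of the laminar phases preserves the non-aged law and changes the aged law. The proposed extension is therefore false, even among systems with the Mittag-Leffler law.
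\end{abstract}

\maketitle

\section{Introduction}

A system ages if the statistics of a measurement depend on how long it has been running when the measurement begins. Intermittent maps with an infinite invariant measure are the standard deterministic example. Their time averages remain random at long times. By the Aaronson-Darling-Kac (ADK) theorem \cite{DK,A81,A97}, the sum of an integrable observable over $t$ steps, normalized by a sequence growing like $t^\alpha$, converges in distribution to a Mittag-Leffler variable $W$ of order $\alpha$.

Akimoto and Barkai \cite{AB} let such a map run for a time $t_a$ before the measurement, and took $t\to\infty$ with $t_a/t\to r$ (their $T_a$). From aging renewal theory \cite{SBM} they obtained a limit $\Delta_r$ for the normalized sum, with
\begin{equation}
\Pr(\Delta_r>x)=\frac{\sin\pi\alpha}{\pi}\int_0^1
\frac{r^\alpha}{y^\alpha(r+y)}\Pr\big((1-y)^\alpha W>x\big)\,dy,\quad x\ge0.
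\label{AB}
\end{equation}
The value $m_\alpha(r)$ at $x=0$ is less than one. The missing mass describes regular motions, on which the normalized Lyapunov exponent vanishes. It satisfies
\begin{equation}
1-m_\alpha(r)\asymp r^\alpha\quad(r\le1),\qquad
m_\alpha(r)\asymp r^{\alpha-1}\quad(r\ge1).
\label{ABorders}
\end{equation}
They proposed that Eq.~(\ref{AB}) extends to all conservative ergodic transformations with an infinite invariant measure.

Equation (\ref{AB}) holds rigorously wherever the sums converge as processes to the inverse of a stable subordinator. This is known for Markov processes \cite{Bing} and for pointwise dual ergodic maps \cite{A86,OS}, and it has been extended under weak pointwise dual ergodicity \cite{AZ}. Joint limits with waiting times \cite{Sera} and tied-down limits \cite{AS} are also known. All these results assume a Markov property, a mixing condition or control of the transfer operator, which makes the returns asymptotically independent. Some assumption is needed, since Aaronson and Weiss \cite{AW} showed that any positive random variable can occur as the non-aged limit. The natural form of the proposal is thus that the non-aged Mittag-Leffler law implies the aged law. We know of no earlier aging result under this hypothesis alone.

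Here we settle this question. Under the non-aged law alone, we show that the infinite-age form of Eq.~(\ref{AB}) holds exactly (Theorem 1), and that regular motions occur at every $r>0$ (Theorem 2). We also show that the old-age exponent in Eq.~(\ref{ABorders}) is universal (Theorem 3). On the other hand, Eq.~(\ref{AB}) itself can fail even if the aging limit exists (Theorem 4). The young-age exponent $\alpha$ is not universal either, and its exact worst-case value is
\begin{equation}
\beta=\min(2\alpha,1)
\end{equation}
(Theorems 2 and 5). Theorems 2 and 3 rest on one inequality, Eq.~(\ref{key}), which bounds the clustering of long laminar phases using one-time distributions only.

\section{Aged time averages}

Let $T$ be a conservative ergodic transformation preserving an infinite $\sigma$-finite measure $\mu$. Write $S_tf=\sum_{k=0}^{t-1}f\circ T^k$ and $\mu(f)=\int f\,d\mu$. Fix $0<\alpha<1$, and normalize $W$ so that $W^{-1/\alpha}$ has Laplace transform $e^{-p^\alpha}$. Angular brackets denote expectations, and $c,C$ are positive constants depending only on $\alpha$.

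We call $T$ an \emph{ADK system} if there is a sequence $a_t$, regularly varying with index $\alpha$, such that
\begin{equation}
\frac{S_tf}{\mu(f)a_t}\Rightarrow W
\label{ADK}
\end{equation}
for every $f\in L^1(\mu)$ with $\mu(f)\ne0$ and every initial probability $P\ll\mu$. The intermittent maps of Ref.~\cite{AB} are examples. We assume nothing else, and study
\begin{equation}
A(t,t_a)=\frac{S_{t_a+t}f-S_{t_a}f}{\mu(f)a_t}.
\end{equation}

We use Hopf's theorem, $S_tf/S_tg\to\mu(f)/\mu(g)$ almost everywhere, and two standard consequences of ergodicity \cite{A97,Zw}:

(i) If $\mu(g)=0$, then $\|S_tg\|_1=o(t)$.

(ii) If $F_t$ is uniformly bounded and $\|F_t\circ T-F_t\|_\infty\to0$, then $\int F_t\,dP-\int F_t\,dP'\to0$ for all probabilities $P,P'\ll\mu$.

\noindent To see these, let $\hat T$ be the transfer operator. Bounded functions invariant under $T$ or $\hat T$ are constant. By the Hahn-Banach theorem, the functions $g-g\circ T$, and likewise the functions $g-\hat Tg$, are dense in the mean-zero subspace of $L^1(\mu)$. This gives (i) and (ii), respectively.

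\section{Return processes}
\label{returns}

Choose a set $Y$ of finite positive measure, and normalize $\mu$ so that $\mu(Y)=1$. Let $0=\tau_0<\tau_1<\cdots$ be the visit times to $Y$ of an orbit starting in $Y$. The lengths $\tau_j-\tau_{j-1}$ of the laminar phases are stationary under $\mu|_Y$, and we extend them to all $j\in\mathbb Z$. Define random measures on the line by
\begin{equation}
\xi_t=\frac1t\sum_j(\tau_j-\tau_{j-1})\,\delta_{j/a_t}.
\end{equation}
Since $\tau_j<n$ if and only if $S_n1_Y>j$, Eq.~(\ref{ADK}) gives $\xi_t(I)\Rightarrow(|I|/W)^{1/\alpha}$ for each bounded interval $I$. The family $\xi_t$ is therefore tight in the vague topology. It is invariant in law under shifts by $1/a_t$, so every limit point $\xi$ is stationary. Thus $\xi$ belongs to the class $\mathcal K$ of stationary random measures with
\begin{equation}
\langle e^{-p\xi(I)}\rangle=e^{-|I|p^\alpha}\qquad(p>0,\ I\text{ an interval}).
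\label{marginal}
\end{equation}
Nothing is assumed about the joint law of different intervals. The class is invariant under the rescaling $\xi^{(t)}(I)=\xi(t^\alpha I)/t$.

Define $X$ by $X(0)=0$ and $X(s')-X(s)=\xi(s,s']$, and put
\begin{equation}
Z(x)=\inf\{s>0:X(s)>x\},\qquad \Delta_r=Z(1+r)-Z(r).
\end{equation}
Since $X$ is strictly increasing and unbounded, $Z$ is continuous. Along a sequence with $\xi_t\Rightarrow\xi$, the inverses $S_{\lfloor xt\rfloor+1}1_Y/a_t$ therefore converge in law to $Z(x)$, locally uniformly in $x$. Along this sequence,
\begin{equation}
A(t,t_a)\Rightarrow\Delta_r\qquad\text{whenever } t_a/t\to r<\infty,
\label{aginglaw}
\end{equation}
for $f=1_Y$ and $P=\mu|_Y$. Property (ii), applied to bounded Lipschitz functions of $A(t,t_a)$, extends this to all $P$. Hopf's theorem then extends it to all $f$.

We call the family $(\Delta_r)$ an \emph{aging law} of $T$, and write $m(r)=\Pr(\Delta_r>0)$. The probability of regular motion is $1-m(r)$. Every sequence $t\to\infty$ has a subsequence along which Eq.~(\ref{aginglaw}) holds, so bounds for all aging laws are bounds on $T$ itself. Indeed, by the portmanteau theorem,
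\begin{equation}
\lim_{\epsilon\to0}\liminf_{t\to\infty}P\big(|A(t,\lfloor rt\rfloor)|\le\epsilon\big)=\inf\,[1-m(r)],
\end{equation}
where the infimum is over the aging laws of $T$. We say that \emph{the aging limit exists} if the distribution of each $\Delta_r$ is the same for all of them. Equation (\ref{AB}) is the case in which $\xi$ has independent increments. In all cases $Z(x)$ has the law of $x^\alpha W$, so the mean is the one found in Ref.~\cite{AB}:
\begin{equation}
\langle\Delta_r\rangle=\frac{(1+r)^\alpha-r^\alpha}{\Gamma(1+\alpha)}.
\end{equation}

Conversely, let $\xi\in\mathcal K$ be ergodic under the unit shift. The Kakutani tower over this shift, with return times $1+\lfloor\xi(j-1,j]\rfloor$, is conservative and ergodic and has infinite measure. It satisfies $|\tau_n-X(n)|\le n=o(n^{1/\alpha})$. It is therefore an ADK system with $a_t=t^\alpha$, and its $\xi_t$ have the same limit points as $\xi^{(t)}$. We call it the \emph{tower over} $\xi$.

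We next determine the atoms of any $\xi\in\mathcal K$. Write $\xi=\xi^c+\sum_sJ_s\delta_s$ with $\xi^c$ atomless, and set
\begin{equation}
\phi_p(x)=1-e^{-px},\qquad D_p(I)=\sum_{s\in I}\phi_p(J_s).
\end{equation}
The function $\phi_p$ is subadditive:
\begin{equation}
\phi_p(x)+\phi_p(y)-\phi_p(x+y)=\phi_p(x)\phi_p(y).
\label{merge}
\end{equation}
As in Khinchin's treatment of point processes, split $I$ into $2^n$ equal parts $I_j$. The sum $\sum_j\phi_p(\xi(I_j))$ increases with $n$, and its limit is $p\xi^c(I)+D_p(I)$. Subadditivity gives the upper bound. For the lower bound, the atoms larger than $\epsilon$ eventually lie in separate parts. The other parts eventually have mass $x\le2\epsilon$, where $\phi_p(x)\ge(1-2p\epsilon)px$. Monotone convergence and Eq.~(\ref{marginal}) now give
\begin{equation}
p\langle\xi^c(I)\rangle+\langle D_p(I)\rangle=|I|p^\alpha .
\end{equation}
By uniqueness of the L\'evy-Khintchine representation, $\xi^c=0$, and atoms of size $v$ have intensity $\nu(v)\,dv\,ds$, where
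\begin{equation}
\nu(v)=\frac{\alpha\,v^{-1-\alpha}}{\Gamma(1-\alpha)}.
\label{nu}
\end{equation}
We use the same letter for the measure with this density. The excess $\mathcal E_p(I)=D_p(I)-\phi_p(\xi(I))$ is therefore nonnegative, and its mean is known exactly:
\begin{equation}
\langle\mathcal E_p(I)\rangle=|I|p^\alpha-1+e^{-|I|p^\alpha}\le\tfrac12|I|^2p^{2\alpha}.
\label{key}
\end{equation}
By Eq.~(\ref{merge}), every pair of atoms in $I$ forces a positive excess. Equation (\ref{key}) will replace independence.

\section{Results}

\subsection{Distributional limit theorem at infinite age}

For intermittent maps, the rescaled density at age $t_a$ tends to the infinite invariant density \cite{AB}. Infinite age thus corresponds to starting from $\mu$ itself. Counting the last $k$ visits to $Y$ before time $t$, and using invariance, gives a Palm-Khinchin identity:
\begin{equation}
\int\min(S_t1_Y,k)\,d\mu=\sum_{j=0}^{t-1}\mu(Y\cap\{\tau_k\ge t-j\})=\int_Y\min(\tau_k,t)\,d\mu .
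\end{equation}
Take $k\sim xa_t$ and divide by $t$. Then
\begin{equation}
\int_0^x\frac{a_t}{t}\,\mu(S_t1_Y>ya_t)\,dy\to H(x)=\langle\min(X(x),1)\rangle .
\end{equation}
The function $H$ depends only on the stable marginals, so we can differentiate it using the generator of the stable subordinator:
\begin{equation}
H'(x)=\frac1{\Gamma(1-\alpha)}\int_0^1y^{-\alpha}\Pr\big((1-y)^\alpha W>x\big)\,dy .
\label{Hprime}
\end{equation}
The integrands $(a_t/t)\mu(S_t1_Y>ya_t)$ are monotone in $y$ and $H'$ is continuous, so they converge to $H'$. For general $f$, put $g=f/\mu(f)-1_Y$. By (i),
\[
\frac{a_t}{t}\,\mu(|S_tg|>\epsilon a_t)\le\frac{\|S_tg\|_1}{\epsilon t}\to0 .
\]
This proves the following.

\medskip\noindent\textbf{Theorem 1.} {\it In every ADK system, for all $f\in L^1(\mu)$ with $\mu(f)\ne0$ and all $x>0$,
\begin{equation}
\frac{a_t}{t}\,\mu\Big(\frac{S_tf}{\mu(f)a_t}>x\Big)\to H'(x).
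\end{equation}}

The function $H'(x)$ is exactly the limit of $\Gamma(\alpha)r^{1-\alpha}$ times Eq.~(\ref{AB}) as $r\to\infty$. A limit of this type was obtained in Ref.~\cite{OS} under dual ergodic assumptions.

\subsection{Regular motions at every age}

Let $\xi\in\mathcal K$, $0<r\le1$ and $I=(0,u]$. Let $N$ count the atoms larger than $2$ in $I$, so that $\langle N\rangle=ku$ with $k=2^{-\alpha}/\Gamma(1-\alpha)$. Let $B$ be the event that $N=1$ and the remaining mass in $I$ is less than $r$. On $B$, the process $X$ jumps from below $r$ to above $1+r$, so $\Delta_r=0$.

If $N=1$ and $B$ fails, Eq.~(\ref{merge}) gives $\mathcal E_p(I)\ge\phi_p(2)\phi_p(r)$. If $N\ge2$, merging the large atoms one at a time gives $\mathcal E_p(I)\ge(N-1)\phi_p(2)^2$. In all cases,
\begin{equation}
N\le 1_B+\frac{2\,\mathcal E_p(I)}{\phi_p(2)\phi_p(r)} .
\end{equation}
Take expectations and use Eq.~(\ref{key}), with $p=1/r$ if $\alpha\le1/2$ and $p=1$ otherwise. Both choices give
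\begin{equation}
\Pr(B)\ge ku-4u^2r^{-\beta}.
\end{equation}
For $u=kr^\beta/8$, the right-hand side is $k^2r^\beta/16$.

If $r>1$, then $\Delta_r=0$ whenever $Z(2r)=Z(r)$. This is the event $\Delta_1=0$ for $\xi^{(r)}\in\mathcal K$. We obtain the following.

\medskip\noindent\textbf{Theorem 2.} {\it Every aging law of every ADK system has regular motions at every $r>0$:
\begin{equation}
1-m(r)\ge\frac{\min(r,1)^{\beta}}{64\,\Gamma(1-\alpha)^2},\qquad\beta=\min(2\alpha,1).
\end{equation}}

\subsection{Weakly chaotic motions in old systems}

Let $|I|\ge1$, and let $B$ be any event of positive probability. Split $I$ into $n=\lceil|I|/\sqrt{\Pr(B)}\,\rceil$ equal parts. On each part $D_1\le1+\mathcal E_1$, so Eq.~(\ref{key}) yields
\begin{equation}
\langle D_1(I)1_B\rangle\le n\Pr(B)+\frac{|I|^2}{2n}\le3|I|\sqrt{\Pr(B)}.
\label{UI}
\end{equation}

Since $\xi$ is purely atomic, the gaps $[X(s-),X(s))$ with $s>0$ cover almost all of $[0,\infty)$. For $r$ in such a gap, $\Delta_r>0$ if and only if $r>X(s)-1$. These $r$ form a set of length $\min(J_s,1)$, which lies between $\phi_1(J_s)$ and $2\phi_1(J_s)$.

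Put $M(R)=\int_0^Rm(r)\,dr$ for $R\ge1$, and let $I_j=(jR^\alpha,(j+1)R^\alpha]$. A gap with $s\in I_j$ can meet $[0,R]$ only if $X(jR^\alpha)\le R$. By Eq.~(\ref{marginal}) with $p=1/R$, this has probability at most $e^{1-j}$. Equation (\ref{UI}) then gives
\begin{equation}
M(R)\le6R^\alpha\sum_{j\ge0}\min(1,e^{(1-j)/2})\le22R^\alpha .
\end{equation}
For a lower bound, let $R^\alpha\ge72$, $I=(0,R^\alpha/72]$ and $B=\{\xi(I)>R\}$. Then $\Pr(B)\le2\langle\phi_{1/R}(\xi(I))\rangle\le1/36$. Outside $B$, all gaps with $s\in I$ lie in $[0,R]$. Hence
\begin{equation}
M(R)\ge\langle D_1(I)\rangle-\langle D_1(I)1_B\rangle\ge|I|/2=R^\alpha/144 .
\end{equation}

Suppose now that the aging limit exists, and let $0<r<r'$. A window with ratio $r'$ is contained in the window with the same $t_a$ and ratio $r$. Taking $f=1_Y$, we see that $\Delta_{r'}$ is stochastically smaller than $(r'/r)^\alpha\Delta_r$. Thus $m$ is nonincreasing. For $r\ge1$ and $L^\alpha=144\cdot23$, it follows that
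\begin{equation}
r\,m(r)\le M(r)\le22r^\alpha,\qquad Lr\,m(r)\ge M(Lr)-M(r)\ge r^\alpha .
\end{equation}

Finally, we bound $m(r)$ at a single $r\ge3$ without assuming that the aging limit exists. Let $0<\delta\le1\le\ell$. Call $s$ \emph{thin} if $\xi(s-\delta,s]>1$ and $\xi(s,s+\delta]>1$. If $\Delta_r>0$, some $s$ has $X(s)\in[r,r+1]$. If this $s$ is not thin, then $Z(r+2)-Z(r-1)\ge\delta$. By Markov's inequality, that has probability at most $Cr^{\alpha-1}/\delta$.

For the thin points, let $B_{v,j}$ be the event that $\xi(v,v+\ell]>1$ and some thin $s\in(j\delta,(j+1)\delta]$ has $X(s)-X(v)\in[r,r+1]$. By stationarity,
\begin{equation}
\delta\Pr\Big(\bigcup_jB_{0,j}\Big)\le\sum_j\int_0^\delta\Pr(B_{v,j})\,dv=\big\langle\mathrm{Leb}\{v:B_{v,0}\text{ occurs}\}\big\rangle .
\label{transport}
\end{equation}
If $(0,\delta]$ contains a thin point, then $D=D_1(-\delta,2\delta]\ge2\phi_1(1)>5/4$, and so $D\le5\mathcal E_1(-\delta,2\delta]$. The set $X((0,\delta])$ contains at most $1+2D\le3D$ points that are mutually more than one apart. Therefore $B_{v,0}$ confines $X(v)$ to a union of at most $9D$ unit intervals. For each of these, the admissible $v$ form a set of diameter at most $\ell$, because $\xi(v,v+\ell]>1$.

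The right-hand side of Eq.~(\ref{transport}) is thus at most $45\ell\langle\mathcal E_1(-\delta,2\delta]\rangle\le C\ell\delta^2$. Since also $\Pr(\xi(0,\ell]\le1)\le e^{1-\ell}$, we find
\begin{equation}
m(r)\le C\big(r^{\alpha-1}/\delta+\ell\delta+e^{-\ell}\big).
\end{equation}
Choosing $\ell=\ln r$ and $\delta=r^{(\alpha-1)/2}$ completes the proof of the following.

\medskip\noindent\textbf{Theorem 3.} {\it Every aging law of every ADK system satisfies
\begin{equation}
\frac{R^{\alpha-1}}{144}\le\frac1R\int_0^Rm(r)\,dr\le22R^{\alpha-1}\qquad(R^\alpha\ge72),
\end{equation}
and $m(r)\le Cr^{(\alpha-1)/2}\ln r$ for $r\ge3$. If the aging limit exists, then $m$ is nonincreasing and $c\,r^{\alpha-1}\le m(r)\le22\,r^{\alpha-1}$ for all $r\ge1$.}

\subsection{Reordering the laminar phases}

Shepp \cite{Shepp} and Moran \cite{Moran} constructed non-Poisson point processes with Poisson counts in every interval. We need a construction of this kind that is also self-similar and ergodic.

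Take a unit Poisson process of points $(s,y)$ in $\mathbb R\times(0,\infty)$. Give each point an atom of size $J(y)=[\Gamma(1-\alpha)y]^{-1/\alpha}$ at $s$. This is the stable random measure with independent increments.

Take a second, independent unit Poisson process of points $(s_0,y_0)$, and attach to each the box $(s_0,s_0+1/y_0]\times[y_0,4y_0)$. Retain the boxes that meet no other box (Mat\'ern thinning). A given box meets on average $15/4+\ln16$ others, so retained boxes exist. Within a box, the \emph{class} of a point is $\lfloor y/y_0\rfloor\in\{1,2,3\}$.

Suppose that a retained box contains exactly two points, of different classes. Exchange their heights if necessary, so that the classes in order of increasing $s$ are $(1,2)$, $(2,3)$ or $(3,1)$. Leave all other points unchanged, and let $\xi$ be the resulting measure.

Condition on the boxes. The retained boxes and their complement have independent contents. In a box with two points, the ordered heights now have density $1+\varepsilon$ relative to the uniform law. Here $\varepsilon=1$ on the three listed pairs, $\varepsilon=-1$ on their reversals, and $\varepsilon=0$ otherwise. Each height is still uniform, and the sum of the two sizes is unchanged. The contribution of each box to each $\xi(I)$ therefore keeps its law, and $\xi\in\mathcal K$.

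The construction commutes with shifts, so the unit shift of $\xi$ is a factor of a Bernoulli shift. It also commutes with $(s,y)\mapsto(s/\lambda,\lambda y)$, so $\xi^{(t)}$ has the law of $\xi$. Hence the aging limit of the tower over $\xi$ exists, and it is given by $\xi$.

To compare it with Eq.~(\ref{AB}), let $a$ and $b$ be exponential variables of rates $1$ and $2$, independent of each other and of $\xi$. By self-similarity, $\langle m(a/b)\rangle=\Pr(Z(a+b)>Z(a))$. Summing over the gap that contains $a$ gives
\begin{equation}
\langle m(a/b)\rangle=\Big\langle\sum_{s>0}e^{-X(s-)}\big(e^{-J_s}-e^{-2J_s}\big)\Big\rangle .
\end{equation}
Condition on the boxes again, and consider the term of one atom. The regions not containing it contribute an independent positive factor whose law is unchanged. The factor from its own region can change in mean only if the atom is the later point of a two-point box, and both points have $s>0$. That factor is $x(x'-x'^2)$, where $x$ and $x'$ are the values of $e^{-J}$ at the earlier and later points. Its mean changes by
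\begin{equation}
\langle\varepsilon\,x(x'-x'^2)\rangle_{\rm unif}=-\tfrac19\big\langle(x_2-x_1)(x_3-x_2)(x_3-x_1)\big\rangle<0 .
\end{equation}
Here $x_1<x_2<x_3$ are the values of $e^{-J}$ at independent uniform heights in the three classes. The symmetric term $xx'$ drops out, and the rest is a Vandermonde determinant. It follows that $\langle m(a/b)\rangle<\langle m_\alpha(a/b)\rangle$, which proves the following.

\medskip\noindent\textbf{Theorem 4.} {\it For each $0<\alpha<1$ there is an ADK system whose aging limit exists and satisfies $m(r)<m_\alpha(r)$ on a set of $r$ of positive Lebesgue measure. In particular, the ADK law implies neither Eq.~(\ref{AB}) nor the functional Darling-Kac theorem.}

\subsection{The optimal exponent for young systems}

To show that Theorem 2 is sharp, we arrange that almost every atom of size at least $1$ is closely preceded by an atom larger than $r$. This must be done without changing the law of any $\xi(I)$. Set
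\begin{equation}
u=Kr^\beta,\qquad\eta=ur^{-\alpha}\ge r^\alpha .
\end{equation}
The constant $K\ge1$ is fixed below. We then take $r$ small, which makes $\eta$ small because $\beta>\alpha$.

\emph{A signed density of pairs.} For a compactly supported integrable function $\psi(v,w)$, $v,w>0$, put
\begin{equation}
\partial\psi(x)=\int_0^x\psi(v,x-v)\,dv-\int\psi(x,w)\,dw-\int\psi(v,x)\,dv .
\end{equation}
One always has $\int x\,\partial\psi(x)\,dx=0$ and $\int\partial\psi=-\iint\psi$. We construct $\psi$ with $\partial\psi=0$ in three steps.

Let $\chi$ vanish outside $[1/2,2/r]$, equal one on $[1,1/r]$, and interpolate linearly in between. For a parameter $\kappa\in[1/2,1]$, define
\begin{equation}
\gamma=r^{-1}1_{[r,2r]},\qquad g=\kappa u\nu\chi,\qquad\psi_0(v,w)=\gamma(v)g(w).
\end{equation}
Then $\partial\psi_0=b-\|g\|_1\gamma$, where $b=\gamma*g-g$ and $\|g\|_1\le Cu$. The function $b$ vanishes outside $[1/2,3/r]$. Since $|g'(w)|\le Cuw^{-2-\alpha}$, we have $|b(x)|\le Curx^{-2-\alpha}$.

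Next define
\begin{equation}
\psi_1(v,w)=8\sum_{k\ge1}b(w+kv)\qquad(\tfrac18\le v\le\tfrac14,\ w>\tfrac14),
\end{equation}
and $\psi_1=0$ elsewhere. Then $|\psi_1|\le Curw^{-1-\alpha}$. For $x>1/2$ the sums telescope and $\partial\psi_1(x)=b(x)$. For $x\le1/2$ we have $|\partial\psi_1(x)|\le Cur1_{[1/8,1/2]}(x)$.

The remainder $\tilde b=\partial(\psi_0-\psi_1)$ is therefore supported in $[r,1/2]$. It satisfies $|\tilde b(x)|\le Cur/x^2$, $\int x|\tilde b|\le Cur$ and $\int x\tilde b=0$. Set
\begin{equation}
G(x)=x^{-2}\int_x^\infty y\tilde b(y)\,dy,\qquad\psi_2(v,w)=-G'(v+w).
\end{equation}
The function $G$ vanishes outside $[r,1/2]$, with $|G|\le Cur/x^2$ and $|G'|\le Cur/x^3$. Both marginals of $\psi_2$ equal $G$, so $\partial\psi_2=-xG'-2G=\tilde b$.

Hence $\psi=\psi_0-\psi_1-\psi_2$ satisfies $\partial\psi=0$ and $\iint\psi=0$. It vanishes if $v>1/2$ or $w>3/r$.

\emph{A one-dependent layer.} Let $\nu_0(v)=(1-\eta)\nu(\max(v,r))$ for $0<v\le3/r$, and $\nu_0=0$ elsewhere. Divide the line into slots of length $u$, with a uniformly random offset. Let $Q$ be the law of the contents of one slot for Poisson atoms of intensity $\nu_0(v)\,dv\,ds$.

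Under $Q$, the slot is empty with probability $e^{-\theta}$, where $\theta=u\|\nu_0\|_1\le C\eta$. It holds a single, uniformly placed atom of size $v$ with density $q(v)=e^{-\theta}u\nu_0(v)$. On $(0,3/r]$ we have $q(v)\ge cu\max(v,r)^{-1-\alpha}$.

Denote single-atom contents by their size, and define a function of two slot contents by
\begin{equation}
h(v,w)=\frac{\psi(v,w)}{q(v)q(w)},\quad
h(v,\emptyset)=-\frac{e^\theta\int\psi(v,w)\,dw}{q(v)},\quad
h(\emptyset,w)=-\frac{e^\theta\int\psi(v,w)\,dv}{q(w)},
\end{equation}
with $h=0$ in all other cases. Let $\Lambda_v$ be the law of a uniformly placed atom of size $v$, minus the point mass at the empty slot. Since $\iint\psi=0$,
\begin{equation}
h\,(Q\otimes Q)=\iint\Lambda_v\otimes\Lambda_w\,\psi(v,w)\,dv\,dw .
\label{dimer}
\end{equation}
In particular, $h$ has $Q$-mean zero in each argument.

The bounds on $\psi_1$ and $\psi_2$ give
\begin{equation}
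\frac{|\psi_1|+|\psi_2|}{q(v)q(w)}\le C\,\frac ru\max_{r\le x\le1}x^{2\alpha-1}=\frac CK .
\end{equation}
This is where the exponent $\beta$ enters. Since $\psi_0\ge0$, we can fix $K$ so that $h(v,w)\ge-1/8$. The marginals of $\psi_1$ and $\psi_2$, and the first marginal of $\psi_0$, are at most $Cr^\alpha q$ in absolute value. The second marginal of $\psi_0$ is $g=\kappa\chi qe^\theta/(1-\eta)$. Hence there is a constant $C_1$, independent of $\kappa$, with
\begin{equation}
|h(\cdot,\emptyset)|\le C_1\eta,\qquad|h(\emptyset,w)+\kappa\chi(w)|\le C_1\eta .
\label{hbounds}
\end{equation}
Take $r$ so small that $C_1\eta\le1/8$, and set $\kappa=1-4C_1\eta$.

We now use a monomer-dimer expansion, similar to the one behind Shearer's measure \cite{Shearer,SS}. For contents $\omega_1,\dots,\omega_n$ of consecutive slots, let $R_n$ be the sum, over all collections of disjoint adjacent pairs, of the products of $h(\omega_i,\omega_{i+1})$. The empty collection contributes one. The ratios $\rho_n=R_n/R_{n-1}$ obey
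\begin{equation}
\rho_1=1,\qquad\rho_{n+1}=1+h(\omega_n,\omega_{n+1})/\rho_n .
\end{equation}
Call a content \emph{large} if it is a single atom larger than $1/2$. We claim that $\rho_n>0$ always, that $\rho_n\ge1/2$ unless $\omega_n$ is large, and that $\rho_n\ge1-2C_1\eta$ if $\omega_n=\emptyset$.

The claim follows by induction. If $\omega_n$ is large, then $h=0$ and $\rho_{n+1}=1$. Otherwise $\rho_n\ge1/2$, and there are three cases:
\begin{itemize}
\item If $\omega_{n+1}=\emptyset$, Eq.~(\ref{hbounds}) gives $\rho_{n+1}\ge1-2C_1\eta$.
\item If $\omega_n=\emptyset$ and $\omega_{n+1}$ is large, then $\rho_{n+1}\ge1-(1-3C_1\eta)/(1-2C_1\eta)>0$.
\item In the remaining cases $h\ge-1/8$, so $\rho_{n+1}\ge3/4$.
\end{itemize}

Thus $R_n>0$. Integrating out one slot removes every term with a pair containing that slot, and leaves the product of the $R$'s of the two remaining blocks. The measures $R_nQ^{\otimes n}$ therefore define a stationary sequence of slot contents, in which blocks separated by one slot are independent. One slot has law $Q$, and two adjacent slots have law $(1+h)Q\otimes Q$. Together with the offset, this defines a stationary random measure $\xi_0$, which we call a \emph{layer}.

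Given the offset, $\xi_0(I)$ has the same law as for Poisson atoms. To see this, take a bounded function $F$ and a term of $R_n$ that contains a pair. Let $I$ cover fractions $\lambda$ and $\lambda'$ of the two slots, and let $z$ be the mass in $I$ from all other slots. By Eq.~(\ref{dimer}), integrating $F(\xi_0(I))$ over the pair gives
\begin{equation}
\lambda\lambda'\iint\big[F(z+v+w)-F(z+v)-F(z+w)+F(z)\big]\psi(v,w)\,dv\,dw=0 .
\end{equation}
Only the empty collection survives.

\emph{Probability of regular motion.} Suppose that $\xi=\xi_0+\xi'\in\mathcal K$, with $\xi'$ stationary and independent of $\xi_0$. The two measures share no atoms, so by Eq.~(\ref{nu}) the atoms of $\xi'$ have intensity $\nu-\nu_0$. If $\Delta_{r'}=0$ for some $r'\le r$, there is an atom at some $s>0$ with $J_s\ge1$ and $X(s-)\le r$.

The expected number of such atoms in $\xi'$ is at most
\begin{equation}
(\nu-\nu_0)[1,\infty)\int_0^\infty\Pr\big(\xi_0(0,s)\le r\big)\,ds\le\frac{C\eta}{\nu_0(r,\infty)}\le C\eta r^\alpha=Cu .
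\end{equation}

For atoms of $\xi_0$, number the slots so that slot $0$ contains the origin. Slots $0$, $1$ and $2$ contribute at most $Cu$. For slot $k\ge3$, two events are required, and they are independent given the offset. The first is that slots $1,\dots,k-3$ have total mass at most $r$, which has probability at most $e^{-c\eta(k-3)}$. The second is that slot $k$ has an atom of size at least $1$, while slot $k-1$ has none larger than $r$. The second event has probability at most $Cu\eta$, as the following cases show:
\begin{itemize}
\item Slot $k$ has several atoms, one of size at least $1$, or it has an atom larger than $1/r$. This has probability at most $Cu(\theta+r^\alpha)$.
\item Slot $k$ has a single atom in $[1,1/r]$, and slot $k-1$ is empty. The $Q\otimes Q$-probability is at most $Cu$, and $1+h\le5C_1\eta$ by Eq.~(\ref{hbounds}).
\item Slot $k$ has a single atom in $[1,1/r]$, and slot $k-1$ is nonempty with no atom larger than $r$. Here $h=0$ almost everywhere, and the probability is at most $Cu\theta$.
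\end{itemize}
Summing over $k$ gives
\begin{equation}
\Pr(\Delta_{r'}=0)\le Cu\le Cr^\beta\qquad(r'\le r).
\label{small}
\end{equation}

\emph{One system for all ratios.} Let $r_k$ run through every sufficiently small power of $2$ infinitely often, and let $\eta_k$ be the corresponding values of $\eta$. Take independent layers with parameters $r_k$. In the $k$th layer, multiply sizes by $L_k$ and positions by $L_k^\alpha$. Its intensity becomes
\[
\nu_k(v)=(1-\eta_k)\,\nu(\max(v,r_kL_k)),\qquad v\le3L_k/r_k .
\]
Choose real numbers $L_k\to\infty$ so rapidly increasing that
\[
\sum_{j>k}\Big(\frac{3L_k}{r_kr_jL_j}\Big)^{1+\alpha}\le\eta_k\quad\text{for all }k .
\]
Considering the first $k$ with $v\le3L_k/r_k$ shows that $\sum_j\nu_j(v)\le\nu(v)$. We also choose the $L_k$ so that $1$ and the reciprocals of the slot lengths are rationally independent. Add independent Poisson atoms of intensity $\nu-\sum_j\nu_j$. The total measure $\xi$ belongs to $\mathcal K$.

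It is also ergodic under the unit shift. Given the offsets, each layer has a finite range of dependence. For bounded functions of finitely many layers and the Poisson part in bounded windows, correlations at large lags therefore equal those of their conditional means given the offsets. The offsets evolve by an ergodic torus rotation, so these correlations decay in the Ces\`aro sense.

Along $t=L_k$ with $r_k=r$, the measure $\xi^{(t)}$ is a copy of $\xi_0$ plus an independent stationary measure. Every limit point has the same form, and rounding $t$ to an integer does not affect it. Thus Eq.~(\ref{small}) applies to an aging law of the tower over $\xi$. Every small ratio is within a factor of two of some $r_k$, so we obtain the following.

\medskip\noindent\textbf{Theorem 5.} {\it For each $0<\alpha<1$ there is an ADK system such that, for all $0<r\le1$,
\begin{equation}
c\,r^{\min(2\alpha,1)}\le\lim_{\epsilon\to0}\liminf_{t\to\infty}P\big(|A(t,\lfloor rt\rfloor)|\le\epsilon\big)\le C\,r^{\min(2\alpha,1)} .
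\end{equation}
The exponent in Theorem 2 is therefore optimal.}

\section{Discussion}

For an interval map, one may take $f=\ln|T'|$ whenever this function is integrable with nonzero integral. Then $A(t,t_a)$ is the normalized finite-time Lyapunov exponent. Theorems 2 and 3 show that zero and nonzero values of this exponent coexist under aging in every such map with the ADK law.

The Mittag-Leffler hypothesis cannot be replaced by the mere existence of a non-aged limit. The example is a subordinated random measure of the kind studied by Vervaat \cite{Verv}. Start with Poisson atoms of intensity $\nu$, and spread each atom $J\delta_s$ over $[s,s+J^\alpha]$ according to the Cantor measure. The atoms with $J\le1$ contribute finite mean mass to a unit interval. The mean number with $J>1$ whose support meets it is at most $C\int_1^\infty J^{\alpha d}\nu(J)\,dJ<\infty$, where $d=\ln2/\ln3$.

The resulting measure is locally finite, stationary, ergodic and self-similar. It has full support, infinite mean and no atoms. The argument for Eq.~(\ref{aginglaw}) applies to its tower, with $a_t=t^\alpha$ and non-aged limit $Z(1)$. Since $X$ is continuous, $\Delta_r>0$ almost surely for every $r$. This system ages without producing any regular motions.

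Three questions remain open. We do not know whether $m(r)\le Cr^{\alpha-1}$ holds at each $r$ without the existence of the aging limit. Theorem 5 concerns limits along subsequences, and we do not know whether $\beta$ is also optimal among systems whose aging limit exists. Finally, our counterexamples are Kakutani towers, and we have not realized them as smooth maps.

\section{Conclusion}

The non-aged Mittag-Leffler law is enough for aging to produce regular motions. It also fixes the mean of the aged limit, the old-age exponent $\alpha-1$, and the full distribution at infinite age. None of these requires asymptotic independence of the returns.

The distribution at a finite aging ratio contains more information, because it depends on the order in which the laminar phases occur. The probability of regular motion in a young system can fall from the renewal order $r^\alpha$ to $r^{\min(2\alpha,1)}$, but no further.

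\begin{thebibliography}{99}
\bibitem{DK} D. A. Darling and M. Kac, Trans. Am. Math. Soc. \textbf{84}, 444 (1957).
\bibitem{A81} J. Aaronson, J. Anal. Math. \textbf{39}, 203 (1981).
\bibitem{A97} J. Aaronson, \emph{An Introduction to Infinite Ergodic Theory} (American Mathematical Society, Providence, 1997).
\bibitem{AB} T. Akimoto and E. Barkai, \emph{Aging generates regular motions in weakly chaotic systems}, arXiv:1209.6170.
\bibitem{SBM} J. H. P. Schulz, E. Barkai, and R. Metzler, arXiv:1204.0878.
\bibitem{Bing} N. H. Bingham, Z. Wahrsch. Verw. Geb. \textbf{17}, 1 (1971).
\bibitem{A86} J. Aaronson, Ann. Probab. \textbf{14}, 1037 (1986).
\bibitem{OS} T. Owada and G. Samorodnitsky, \emph{Functional central limit theorem for heavy tailed stationary infinitely divisible processes generated by conservative flows}, arXiv:1209.3957.
\bibitem{AZ} J. Aaronson and R. Zweim\"uller, \emph{Limit theory for some positive stationary processes with infinite mean}, arXiv:1008.3919.
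\bibitem{Sera} T. Sera, \emph{Functional limit theorem for occupation time processes of intermittent maps}, arXiv:1810.04571.
\bibitem{AS} J. Aaronson and T. Sera, arXiv:1910.09846 and arXiv:2104.12006.
\bibitem{AW} J. Aaronson and B. Weiss, \emph{Distributional limits of positive, ergodic stationary processes and infinite ergodic transformations}, arXiv:1604.03218.
\bibitem{Zw} R. Zweim\"uller, J. Theor. Probab. \textbf{20}, 1059 (2007).
\bibitem{Shepp} L. A. Shepp, appendix to J. R. Goldman, Ann. Math. Statist. \textbf{38}, 771 (1967).
\bibitem{Moran} P. A. P. Moran, Studia Sci. Math. Hungar. \textbf{2}, 425 (1967).
\bibitem{Shearer} J. B. Shearer, Combinatorica \textbf{5}, 241 (1985).
\bibitem{SS} A. D. Scott and A. D. Sokal, \emph{The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma}, arXiv:cond-mat/0309352.
\bibitem{Verv} W. Vervaat, Ann. Probab. \textbf{13}, 1 (1985).
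\end{thebibliography}

\end{document}
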